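\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Right-angled Artin pro-$p$ groups via one commutator]
{Right-angled Artin pro-$p$ groups via one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Snopce and Zalesskii showed that, for the right-angled Artin pro-$p$ group of
a finite graph, being Bloch-Kato, being absolutely torsion free and being a
maximal pro-$p$ Galois group are each equivalent to the absence of induced
squares and induced paths on four vertices. We give a short proof of their
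theorem. The square and the path are treated together, by evaluating a single
commutator in the Heisenberg group of order $p^3$. No presentation of a
subgroup is computed, and the norm residue theorem is not used. One clause of
the original statement needs a correction: every finitely generated closed
subgroup of such a group is again right-angled Artin, but we show that
$\Z_p^3\amalg\Z_p$ has a closed subgroup which is not the right-angled Artin
pro-$p$ group of any profinite graph.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. For a field $K$, write $K(p)$ for its largest Galois pro-$p$
extension and put $G_K(p)=\Gal(K(p)/K)$. It is not known which pro-$p$ groups
arise in this way. A strong restriction comes from the norm residue theorem of
Rost and Voevodsky: if $K$ contains a primitive $p$th root of unity, then
$G_K(p)$ is a \emph{Bloch-Kato} group, meaning that $H^\bullet(H,\F_p)$ is a
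quadratic algebra for each of its closed subgroups $H$ (see \cite{Qu14}). A
related notion is due to W\"urfel \cite{Wu85}, who calls a pro-$p$ group
\emph{absolutely torsion free} when none of its closed subgroups has torsion
in its abelianization.

\smallskip

A finite simplicial graph $\Gamma$ determines the \emph{right-angled Artin
pro-$p$ group} $G_\Gamma$, which has one generator for each vertex and one
relation $[u,v]=1$ for each edge $\{u,v\}$. Let $C_4$ be the square and $L_3$
the path on four vertices. Quadrelli and Weigel conjectured that induced
copies of these two graphs are the only obstructions to $G_\Gamma$ being
Bloch-Kato. Snopce and Zalesskii confirmed this as part of the following
result \cite[Theorem 1.2]{SZ}, of which we give a simpler proof.

\begin{thm}\label{thm:main}
For a non-empty finite simplicial graph $\Gamma$ and $G=G_\Gamma$, the
conditions below are equivalent.
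\begin{itemize}
\item[(i)] Neither $C_4$ nor $L_3$ is an induced subgraph of $\Gamma$.
\item[(ii)] Each finitely generated closed subgroup of $G$ is the right-angled
Artin pro-$p$ group of a finite graph.
\item[(iii)] $G$ is absolutely torsion free.
\item[(iv)] $G$ is Bloch-Kato.
\item[(v)] $G\cong G_K(p)$ for a field $K$ with a primitive $p$th root of
unity.
\item[(vi)] $G$ is obtained from copies of $\Z_p$ in finitely many steps, each
step being a free pro-$p$ product of two groups or a direct product with
$\Z_p$.
\end{itemize}
\end{thm}

This statement differs from the original in one place. In \cite{SZ}, condition
(ii) is asserted for \emph{all} closed subgroups, the infinitely generated
ones being described by profinite graphs. That condition implies (iii), and
hence all the others, but it does not follow from them. The next theorem gives
a counterexample, together with what is true of arbitrary closed subgroups.
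The finitely generated form of (ii) is also the one stated in
\cite[Theorem 2.11]{BCQ} and \cite[Theorem 1.1]{BQW}.

\begin{thm}\label{thm:closed}
\begin{itemize}
\item[(a)] If $\Gamma$ satisfies {\rm (i)}, then every closed subgroup of
$G_\Gamma$ is an inverse limit of right-angled Artin pro-$p$ groups. It can be
built from the trivial group by direct products with $\Z_p$ and free pro-$p$
products indexed by profinite spaces.
\item[(b)] Let $\Gamma$ consist of a triangle and an isolated vertex, so that
{\rm (i)} holds. Then $G_\Gamma=\Z_p^3\amalg\Z_p$ has a closed subgroup which
is not the right-angled Artin pro-$p$ group of any profinite graph.
\end{itemize}
\end{thm}

The hard part of Theorem \ref{thm:main} is that each of (iii), (iv) and (v)
forces (i). In \cite{SZ} the square is handled by quoting
\cite[Theorem 5.6]{Qu14} and \cite[Proposition 4]{Wu85}. For the path, pro-$p$
Bass-Serre theory is used to find presentations of three nested subgroups, and
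a theorem from \cite{MPQT} on the relations of quadratic groups is applied to
one of them. The norm residue theorem then gives (v)$\Rightarrow$(iv). The
extension to oriented groups by Blumer, Quadrelli and Weigel \cite{BQW} also
works with graphs of pro-$p$ groups.

None of these tools is needed here. Both forbidden graphs contain a path
$x,y,z,w$ in which $x$ is not joined to $z$ and $y$ is not joined to $w$. The
commutator $c=[z,x]$ commutes with $y$ and is equal to $[z,wx]$. Combining
these two facts with the images of $c$ in the Heisenberg group rules out
(iii), (iv) and (v) in a few lines each. The converse implications are also
proved directly. Apart from textbook Galois theory and group cohomology, the
only result we quote is the pro-$p$ Kurosh theorem, which \cite{SZ} uses too.

\smallskip

Several ingredients are borrowed. For $L_3$, the subgroup $U$, the element
$wx$ and the relation between $p$th powers used in Section \ref{sec:main}
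already occur in \cite{SZ}; our contribution is to replace the presentations
by explicit cochains, which work in any $G_\Gamma$ for which (i) fails. The
cocycle in Theorem \ref{thm:nonBK} is the usual representative of a triple
Massey product. The link between such products and unipotent matrices is due
to Dwyer \cite{Dw75}, and Min\'a\v{c} and T\^an \cite{MT17} used it to exclude
relations involving triple commutators. Lifting characters to cocycles, as in
Corollary \ref{cor:nonGalois}, is a method of Labute \cite{La67} and of Efrat
and Quadrelli \cite{EQ19}. As in \cite{SZ}, the implications
(i)$\Rightarrow$(vi)$\Rightarrow$(ii) follow Droms \cite{Dr87}. The
realization in (v) is known from \cite[Proposition 5.8]{CQ21} and
\cite[Remark 3.4]{Ef98}. Our proof of it adapts the approach of Haran, Jarden
and Koenigsmann to free products of absolute Galois groups \cite{HJK,Ko02},
and starts from the construction of Waterhouse \cite{Wa74}.

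\smallskip

The same argument recovers the Smoothness Conjecture for these groups
\cite[Theorem 1.5]{SZ}, as we explain in Section \ref{sec:smooth}. Theorem
\ref{thm:closed} is proved in Section \ref{sec:closed}. The proof of Theorem
\ref{thm:main} uses neither of these two sections.

\section{Preliminaries on free pro-$p$ products and graphs}

From now on, subgroups are closed, homomorphisms and cochains are continuous,
and generation is topological. We put $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$ and
$H^n(G)=H^n(G,\F_p)$. A \emph{character} is a homomorphism to $\F_p$, and
$\Phi(G)$ is the Frattini subgroup of $G$.

We need the following form of the Kurosh theorem.

\begin{thm}[{\cite{HR87}, \cite[Theorem 9.6.2]{Ri17}}]\label{thm:Kurosh}
Let $G_1,G_2$ be finitely generated pro-$p$ groups and let
$H\leq G_1\amalg G_2$. Then $H$ is the free pro-$p$ product of a free pro-$p$
group and a family of subgroups of the form $H\cap G_i^g$, indexed by a
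profinite space. If $H$ is finitely generated, then finitely many factors
suffice, and each of them is finitely generated.
\end{thm}

Let $\E$ be the smallest class of pro-$p$ groups that contains the trivial
group and is closed under the operations $G\mapsto\Z_p\times G$ and
$(G_1,G_2)\mapsto G_1\amalg G_2$. Condition (vi) says that $G\in\E$. On
graphs, the two operations correspond to adding a vertex joined to all others
and to taking a disjoint union. Thus each member of $\E$ is $G_\Delta$ for a
finite, possibly empty, graph $\Delta$.

Condition (i) fails precisely when $\Gamma$ has distinct vertices $x,y,z,w$
such that
\begin{equation}\label{eq:path}
\{x,y\},\ \{y,z\},\ \{z,w\}\ \text{ are edges, and }\ \{x,z\},\ \{y,w\}\
\text{ are not.}
\end{equation}
These vertices span $C_4$ if $x$ is joined to $w$, and $L_3$ if it is not. We
shall never need to know which case occurs.

\begin{lem}[Wolk \cite{Wo65}]\label{lem:Wolk}
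A finite connected graph satisfying {\rm (i)} has a vertex joined to all other
vertices.
\end{lem}

\begin{proof}
Let $N[v]$ consist of $v$ and its neighbours, and choose $y$ with $|N[y]|$
maximal. If $N[y]$ misses a vertex, then some $w\notin N[y]$ has a common
neighbour $z$ with $y$. Since $w\in N[z]\setminus N[y]$, maximality provides
$x\in N[y]\setminus N[z]$. Now $x,y,z,w$ satisfy \eqref{eq:path}, contrary to
(i).
\end{proof}

\section{Main results}\label{sec:main}

Up to and including Corollary \ref{cor:nonGalois}, we assume that $\Gamma$ has
vertices $x,y,z,w$ as in \eqref{eq:path}, and we write $G=G_\Gamma$.

For a vertex $v$, let $\chi_v$ be the character of $G$ equal to $1$ on $v$ and
to $0$ on the other vertices. Let $u,v$ be distinct non-adjacent vertices.
Send $u$ to $I+E_{12}$, $v$ to $I+E_{23}$ and all other vertices to $I$ in the
Heisenberg group $\mathbb U_3(\F_p)$. Every edge has an end that is sent to
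$I$, so we obtain a homomorphism
\[
G\longrightarrow\mathbb U_3(\F_p),\qquad
g\longmapsto\begin{pmatrix}1&\chi_u(g)&f_{uv}(g)\\0&1&\chi_v(g)\\0&0&1
\end{pmatrix}.
\]
Its corner entry satisfies
$f_{uv}(gh)=f_{uv}(g)+f_{uv}(h)+\chi_u(g)\chi_v(h)$. In the language of
cochains,
\begin{equation}\label{eq:df}
df_{uv}=-\chi_u\cup\chi_v.
\end{equation}

Put $c=[z,x]$. As $w$ commutes with $z$, and $y$ commutes with both $x$ and
$z$, we have
\begin{equation}\label{eq:c}
c=[z,wx]\qquad\text{and}\qquad cy=yc.
\end{equation}
Moreover,
\begin{equation}\label{eq:values}
f_{zx}(c)=1\qquad\text{and}\qquad f_{yw}(c)=0,
\end{equation}
because $[I+E_{12},I+E_{23}]=I+E_{13}$, whereas the homomorphism attached to
the pair $(y,w)$ kills $x$ and $z$.

\begin{thm}\label{thm:nonBK}
Let $U=\ker(\chi_x-\chi_w)$, a subgroup of index $p$. Then $H^2(U)$ is not
spanned by cup products of characters. In particular, $G$ is not Bloch-Kato.
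\end{thm}

\begin{proof}
Consider the $2$-cochain $\alpha=\chi_z\cup f_{wy}+f_{zx}\cup\chi_y$, that is,
\[
\alpha(g,h)=\chi_z(g)f_{wy}(h)+f_{zx}(g)\chi_y(h).
\]
By \eqref{eq:df}, $d\alpha=\chi_z\cup(\chi_w-\chi_x)\cup\chi_y$, so $\alpha$
is a cocycle on $U$.

The group $U$ contains $y$, $z$ and $wx$, so $c\in[U,U]$ by \eqref{eq:c}. The
linear form $\beta\mapsto\beta(c,y)-\beta(y,c)$ on the $2$-cochains of $U$
vanishes on coboundaries, since $cy=yc$. It vanishes on cup products of
characters of $U$, since every such character kills $c$. But $\alpha(c,y)=1$
by \eqref{eq:values}, and $\alpha(y,c)=0$ since $\chi_z(y)=\chi_y(c)=0$.
\end{proof}

\begin{thm}\label{thm:torsion}
Let $V=U\cap\ker(\chi_y-\chi_z)$, a subgroup of index $p^2$, and let
$W=V\cap\langle x,y,z,w\rangle$. Then $c^p\in[W,W]$, and $V$ has a character
$\varphi$ with $\varphi(c)=1$. In particular, $c$ has order $p$ in $V^{ab}$,
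and $G$ is not absolutely torsion free.
\end{thm}

\begin{proof}
The group $W$ contains $wx$, $yz$, $c$, $y^p$ and $z^p$. Since $y$ commutes
with $z$ and with $zc=z^{wx}$, we have
\[
(yz)^p=y^pz^p\qquad\text{and}\qquad(yz\cdot c)^p=y^p(z^p)^{wx}.
\]
The right-hand sides agree in $W^{ab}$, so $c^p\in[W,W]$.

Now put $\varphi=f_{zx}-f_{yw}$. Then
$d\varphi=\chi_y\cup\chi_w-\chi_z\cup\chi_x$ vanishes on $V$, so $\varphi$ is
a character of $V$. By \eqref{eq:values}, $\varphi(c)=1$.
\end{proof}

\begin{cor}\label{cor:nonGalois}
There is no field $K$ with a primitive $p$th root of unity such that
$G\cong G_K(p)$.
\end{cor}

\begin{proof}
Suppose that $G=G_K(p)$, and identify $\F_p$ with $\mu_p\subset K$. Then
\begin{itemize}
\item[$(*)$] every character $\psi$ of an open subgroup of $G$ equals
$\kappa^p$ for some $1$-cocycle $\kappa$ of that subgroup with values in
$\mu_{p^2}$.
\end{itemize}
Indeed, Hilbert's Theorem 90 gives $b\in K(p)^\times$ with $\psi(g)=g(b)/b$.
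Choose $r\in K(p)$ with $r^p=b$, and put $\kappa(g)=g(r)/r$.

Let $\{u,v\}$ be an edge, and apply $(*)$ to $\chi_v$. Then
$\kappa(u)\in\mu_p$ is fixed by $G$, while $\kappa(v)$ generates $\mu_{p^2}$.
From
\[
\kappa(u)\cdot u(\kappa(v))=\kappa(uv)=\kappa(vu)=\kappa(v)\cdot\kappa(u)
\]
we see that $u$ acts trivially on $\mu_{p^2}$. This applies to each of
$x,y,z,w$, so $W$ acts trivially on $\mu_{p^2}$.

Next apply $(*)$ to the character $\varphi$ of $V$. The resulting cocycle
restricts to a homomorphism $\kappa\colon W\to\mu_{p^2}$, and
$\kappa(c^p)=\kappa(c)^p=\varphi(c)$ is non-trivial. This contradicts
$c^p\in[W,W]$.
\end{proof}

We now construct the fields required in (v).

\begin{pro}\label{pro:fields}
For every $G\in\E$ and every field $k\supseteq\C$, there is a field
$K\supseteq k$ with $G_K(p)\cong G$.
\end{pro}

\begin{proof}
We use induction on the construction of $G$. The algebraic closure of $k$
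realizes the trivial group. If $K\supseteq k$ realizes $G$, then $K((t))$
realizes $\Z_p\times G$, because by Puiseux's theorem its absolute Galois
group is $\widehat\Z\times\Gal(\overline K/K)$.

Let $G=G_1\amalg G_2$. Let $\Omega$ be the disjoint union of the $G$-sets
$G/N$, where $N$ runs over the countably many open normal subgroups of $G$.
Then $G$ acts faithfully and with open stabilizers on the rational function
field $F=k(\Omega)$. By the profinite form of Artin's lemma \cite{Wa74}, $F$
is therefore Galois over $E=F^G$ with group $G$. In particular
$F\subseteq E(p)$, and we have a restriction map $G_E(p)\to G$. It is enough
to lift each inclusion $G_i\to G$ to a homomorphism $G_i\to G_E(p)$. Indeed,
the two lifts then define a section $s\colon G\to G_E(p)$, and the fixed field
$K$ of $s(G)$ satisfies $K(p)=E(p)$ and $G_K(p)=s(G)\cong G$.

Fix $i$. By the induction hypothesis, applied to a large extension of $k$, we
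may write $G_i=G_L(p)$ with $L$ of uncountable transcendence degree over $k$.
As a $G_i$-set, $\Omega$ is a countable union of orbits $G_i/M_n$, with $M_n$
open and normal in $G_i$. For each $n$ choose an $L$-basis $(b_{nj})_j$ of
$L(p)^{M_n}$. The square matrix $(g(b_{nj}))_{g\in G_i/M_n,\,j}$ is
invertible. These matrices have countably many entries in all, so there are
elements $T_{nj}\in L$ that are algebraically independent over the field
generated by $k$ and all the entries. The elements
\[
\xi_{n,g}=\sum_j g(b_{nj})\,T_{nj}\qquad(g\in G_i/M_n)
\]
are then algebraically independent over $k$, and $h(\xi_{n,g})=\xi_{n,hg}$ for
$h\in G_i$. Thus they define a $G_i$-equivariant embedding
$\iota\colon F\to L(p)$. As $\iota(E)\subseteq L$, it extends to an embedding
$\iota\colon E(p)\to L(p)$, whose image is normal over $\iota(E)$ and hence
stable under $G_i$. The map $g\mapsto\iota^{-1}g\iota$ is the required lift.
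\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Each of (iii), (iv) and (v) implies (i), by Theorem \ref{thm:torsion}, Theorem
\ref{thm:nonBK} and Corollary \ref{cor:nonGalois} respectively. Proposition
\ref{pro:fields} gives (vi)$\Rightarrow$(v).

\smallskip
(i)$\Rightarrow$(vi). Condition (i) passes to induced subgraphs, so we may use
induction on the number of vertices. If $\Gamma$ is disconnected, then $G$ is
the free pro-$p$ product of the groups of its components. Otherwise
$G=\Z_p\times G_{\Gamma\setminus\{v\}}$, where $v$ is the vertex provided by
Lemma \ref{lem:Wolk}.

\smallskip
(vi)$\Rightarrow$(ii). We show, by induction on the construction of $G\in\E$,
that every finitely generated subgroup $H$ of $G$ lies in $\E$. For
$G=G_1\amalg G_2$ this follows at once from Theorem \ref{thm:Kurosh}. For
$G=\Z_p\times G_1$, the image $\overline H$ of $H$ in $G_1$ lies in $\E$, say
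$\overline H=G_\Delta$. Lift the vertices of $\Delta$ to $H$. Two elements of
$\Z_p\times G_1$ commute as soon as their images in $G_1$ do, so the lifts
define a section of $H\to\overline H$. Hence
$H\cong(H\cap\Z_p)\times\overline H$, and the first factor is trivial or
isomorphic to $\Z_p$.

\smallskip
(ii)$\Rightarrow$(iii). Each open subgroup $S$ of $G$ is finitely generated,
hence right-angled Artin, so $S^{ab}$ is torsion free. For an arbitrary
subgroup $H$ we have $H^{ab}=\varprojlim S^{ab}$, where $S$ runs over the open
subgroups containing $H$, and this limit is torsion free too.

\smallskip
(vi)$\Rightarrow$(iv). A connected graded algebra $A$ is quadratic when the
natural map $T(A_1)/(R)\to A$ is bijective, where $T(A_1)$ is the tensor
algebra and $R=\ker(A_1\otimes A_1\to A_2)$. This property is preserved by
direct limits. For $H\leq G$ we have $H^\bullet(H)=\varinjlim H^\bullet(S)$,
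with $S$ as above, and we have seen that each $S$ lies in $\E$. So it suffices
to check that the two operations preserve quadratic cohomology. By the
K\"unneth formula, $H^\bullet(\Z_p\times G_1)$ arises from $H^\bullet(G_1)$ by
adjoining a generator $\chi$ of degree one, with the relations $\chi^2=0$ and
$\chi\psi+\psi\chi=0$ for $\psi\in H^1(G_1)$. For a free product, restriction
gives $H^n(G_1\amalg G_2)=H^n(G_1)\oplus H^n(G_2)$ for $n\geq1$
\cite[\S 4.1]{NSW}. A presentation of this algebra consists of those of the
two factors, together with the relations $\psi_1\psi_2=\psi_2\psi_1=0$ for
$\psi_i\in H^1(G_i)$.
\end{proof}

\section{The Smoothness Conjecture}\label{sec:smooth}

Given $\theta\colon G\to\Z_p^\times$, let $\Z_p(1)$ denote $\Z_p$ with $G$
acting through $\theta$. The pair $(G,\theta)$ is \emph{$1$-smooth} if every
character of an open subgroup lifts to a $1$-cocycle with values in $\Z_p(1)$.

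\begin{cor}[{\cite[Theorem 1.5]{SZ}}]
For a finite graph $\Gamma$, the group $G_\Gamma$ is Bloch-Kato if and only if
$(G_\Gamma,\theta)$ is $1$-smooth for some $\theta$.
\end{cor}

\begin{proof}
If $G_\Gamma$ is Bloch-Kato, then by (iii) all characters of open subgroups
lift to $\Z_p$, so the trivial $\theta$ will do. Conversely, $1$-smoothness
gives $(*)$ with $\Z_p(1)/p^2\Z_p(1)$ in place of $\mu_{p^2}$. The proof of
Corollary \ref{cor:nonGalois} used the field only to obtain $(*)$, so it shows
that (i) holds.
\end{proof}

\section{Infinitely generated subgroups}\label{sec:closed}

In \cite[Definition 2.1]{SZ}, the group $G_\Delta$ of a profinite graph
$\Delta$ is the free pro-$p$ group on the profinite space of vertices, modulo
the commutators of adjacent vertices. Let $X\subseteq G_\Delta$ consist of $1$
and the images of the vertices. Then $X$ is a closed generating set, and
\begin{itemize}
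\item[$(**)$] a continuous map from $X$ to a finite $p$-group extends to a
homomorphism, provided that it sends $1$ to $1$ and commuting elements to
commuting elements.
\end{itemize}
This is all we shall use. It remains true if the free group is taken on a
pointed space, or on a set converging to $1$, so the counterexample does not
depend on that convention. The step of \cite{SZ} that breaks down is the
assertion that free pro-$p$ products of right-angled Artin groups are
right-angled Artin. This holds for finitely many factors, but Theorem
\ref{thm:Kurosh} may produce infinitely many.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:closed}}]
(a) A subgroup $H$ is the inverse limit of the open subgroups containing it,
and these are right-angled Artin by (ii). For the second claim we repeat the
induction used for (vi)$\Rightarrow$(ii). Free products are again covered by
Theorem \ref{thm:Kurosh}, a free pro-$p$ group being a free pro-$p$ product of
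copies of $\Z_p$. If $H\leq\Z_p\times G_1$ has image $\overline H$ in $G_1$,
then the first coordinate induces a homomorphism
$\overline H\to\Z_p/(H\cap\Z_p)$. By (iii), the abelianization of
$\overline H$ is torsion free, hence a free abelian pro-$p$ group. So this
homomorphism lifts to $\Z_p$. The graph of the lift is a complement to
$H\cap\Z_p$ in $H$, and $H\cong(H\cap\Z_p)\times\overline H$.

\medskip
(b) Write $G=A\amalg\langle t\rangle$ with $A=\Z_p^3$. Let $P_1,P_2,P_3\leq A$
be the coordinate planes, and let $P_4$ consist of the vectors with coordinate
sum zero. Their images in $A/\Phi(A)=\F_p^3$ are four distinct planes. Extend
the sequence by $P_{n+4}=P_n$, and put
\[
B_n=t^{p^n}P_n\,t^{-p^n},\qquad H=\langle A,B_1,B_2,\ldots\rangle.
\]
Suppose that $H$ has a closed generating set $X\ni1$ satisfying $(**)$. We
shall find that each of the four planes is spanned by two vectors from one and
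the same linearly independent set.

Let $\pi\colon G\to A$ be the retraction killing $t$, and let
$\tau\colon G\to\Z_p$ send $A$ to $0$ and $t$ to $1$. The natural map from $G$
to the wreath product $A\wr(\Z/p^{n+1}\Z)$ sends $\ker\tau$ into the base
group. Taking the coordinate with index $p^n$ gives a homomorphism
$r_n\colon\ker\tau\to A$. For $a\in A$ and $g\in G$ we have
\begin{equation}\label{eq:rn}
\pi(gag^{-1})=a,\qquad
r_n(gag^{-1})=\begin{cases}a&\text{if }\tau(g)\equiv p^n \bmod p^{n+1},\\
1&\text{otherwise.}\end{cases}
\end{equation}
For a given $g$, the congruence holds for at most one $n$. In particular,
$r_n$ maps $B_n$ isomorphically onto $P_n$, and it kills $A$ and every $B_m$
with $m\neq n$. Thus $r_n(H)=P_n$.

\smallskip
\emph{Step 1. If $h\in H$ is killed by every $r_n$, then
$h\equiv\pi(h)\bmod\Phi(H)$.}
Let $\chi$ be a character of $H$. The character $\delta=\chi-\chi\pi$ vanishes
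on $A$. Since $t^{p^n}\to1$, it also vanishes on $B_n$ for all $n$ beyond some
$n_0$. Choose characters $\delta_n$ of $P_n$ with $\delta=\delta_nr_n$ on
$B_n$. Then $\delta=\sum_{n\leq n_0}\delta_nr_n$, as both sides agree on $A$
and on every $B_m$. Hence $\chi(h)=\chi(\pi(h))$, and $\chi$ was arbitrary.

\smallskip
\emph{Step 2. For each $n$ there are commuting $u_n,v_n\in X$ whose images
under $r_n$ generate $P_n$.}
Suppose not. Identify $P_n/\Phi(P_n)=\F_p^2$ with the quotient of
$\mathbb U_3(\F_p)$ by its centre, and lift the map $X\to\F_p^2$ induced by
$r_n$ along a set-theoretic section that sends $0$ to $I$. Commuting elements
of $X$ have linearly dependent images in $\F_p^2$, so their lifts commute. By
$(**)$, the homomorphism $H\to\F_p^2$ lifts to $\mathbb U_3(\F_p)$. The image
of $B_n$ is then an abelian subgroup of $\mathbb U_3(\F_p)$ that maps onto the
quotient by the centre, which is impossible.

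\smallskip
\emph{Step 3. Passage to the limit.}
The group $\langle u_n,v_n\rangle$ is abelian and not procyclic. A free
pro-$p$ product of two non-trivial groups is never abelian, so by Theorem
\ref{thm:Kurosh} this group lies in a conjugate $gAg^{-1}$. It is not killed
by $r_n$. By \eqref{eq:rn}, it is therefore killed by each $r_m$ with
$m\neq n$, and $\pi(u_n),\pi(v_n)$ generate $P_n$.

Fix $i\in\{1,2,3,4\}$. As $X$ is compact, a subsequence of the pairs
$(u_n,v_n)$ with $n\equiv i\bmod4$ converges to some $(u,v)\in X\times X$.
Then every $r_m$ kills $u$ and $v$, and $\pi(u),\pi(v)$ generate $P_i$. Since
$A$ is a retract of $H$, we may regard $A/\Phi(A)$ as a subspace of
$H/\Phi(H)$. By Step 1, the images of $u$ and $v$ lie in this subspace and
span the image of $P_i$.

On the other hand, $(**)$ applied to locally constant functions $X\to\F_p$
shows that distinct elements of $X\setminus\{1\}$ are linearly independent in
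$H/\Phi(H)$. So at most three of them have their image in $A/\Phi(A)$. These
form at most three pairs, and three pairs cannot span four distinct planes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCQ} S. Blumer, A. Cassella and C. Quadrelli, \emph{Groups of
$p$-absolute Galois type that are not absolute Galois groups}, J. Pure Appl.
Algebra 227 (2023); arXiv:2112.06744.

\bibitem{BQW} S. Blumer, C. Quadrelli and Th. Weigel, \emph{Oriented
right-angled Artin pro-$\ell$ groups and maximal pro-$\ell$ Galois groups},
Int. Math. Res. Not. (2024); arXiv:2304.08123.

\bibitem{CQ21} A. Cassella and C. Quadrelli, \emph{Right-angled Artin groups
and enhanced Koszul properties}, J. Group Theory 24 (2021), 17--38.

\bibitem{Dr87} C. Droms, \emph{Subgroups of graph groups}, J. Algebra 110
(1987), 519--522.

\bibitem{Dw75} W. G. Dwyer, \emph{Homology, Massey products and maps between
groups}, J. Pure Appl. Algebra 6 (1975), 177--190.

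\bibitem{Ef98} I. Efrat, \emph{Small maximal pro-$p$ Galois groups},
Manuscripta Math. 95 (1998), 237--249.

\bibitem{EQ19} I. Efrat and C. Quadrelli, \emph{The Kummerian property and
maximal pro-$p$ Galois groups}, J. Algebra 525 (2019), 284--310.

\bibitem{HJK} D. Haran, M. Jarden and J. Koenigsmann, \emph{Free products of
absolute Galois groups}, preprint, 2000.

\bibitem{HR87} W. Herfort and L. Ribes, \emph{Subgroups of free
pro-$p$-products}, Math. Proc. Cambridge Philos. Soc. 101 (1987), 197--206.

\bibitem{Ko02} J. Koenigsmann, \emph{Relatively projective groups as absolute
Galois groups}, Israel J. Math. 127 (2002), 93--129.

\bibitem{La67} J. P. Labute, \emph{Classification of Demushkin groups}, Canad.
J. Math. 19 (1967), 106--132.

\bibitem{MPQT} J. Min\'a\v{c}, F. W. Pasini, C. Quadrelli and N. D. T\^an,
\emph{Koszul algebras and quadratic duals in Galois cohomology}, Adv. Math.
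380 (2021).

\bibitem{MT17} J. Min\'a\v{c} and N. D. T\^an, \emph{Triple Massey products
and Galois theory}, J. Eur. Math. Soc. 19 (2017), 255--284.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem{Qu14} C. Quadrelli, \emph{Bloch-Kato pro-$p$ groups and locally
powerful groups}, Forum Math. 26 (2014), 793--814.

\bibitem{Ri17} L. Ribes, \emph{Profinite graphs and groups}, Springer, 2017.

\bibitem{SZ} I. Snopce and P. Zalesskii, \emph{Right-angled Artin pro-$p$
groups}, Bull. Lond. Math. Soc. 54 (2022). Statements and numbering are quoted
from arXiv:2005.01685.

\bibitem{Wa74} W. C. Waterhouse, \emph{Profinite groups are Galois groups},
Proc. Amer. Math. Soc. 42 (1974), 639--640.

\bibitem{Wo65} E. S. Wolk, \emph{A note on ``The comparability graph of a
tree''}, Proc. Amer. Math. Soc. 16 (1965), 17--20.

\bibitem{Wu85} T. W\"urfel, \emph{On a class of pro-$p$ groups occurring in
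Galois theory}, J. Pure Appl. Algebra 36 (1985), 95--103.

\end{thebibliography}

\end{document}
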